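\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Minimum distances of codes from subset inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the code over $\F_p$ whose parity check matrix is the inclusion
matrix of $t$-subsets versus $k$-subsets of an $n$-set, $n>k+t$. For all $t$,
$p$ and $k\ge (t-1)2^{t+2}$ we find its minimum distance. It is $2^{t+1}$ for
odd $p$. For $p=2$ it is $2^{t+1}$ or $2^{t+1}-2^{t-j}$, where $j$ is the
least positive integer with $2^j\mid k-t+j$. We also find the minimum distance
and the minimum weight codewords for all $k-t$, $p$ and sufficiently large $t$.
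\end{abstract}

\section{Introduction}

Let $p$ be a prime and $[n]=\{1,\ldots,n\}$. The elements of $[n]$ are called
{\it points}. For a function $f:2^{[n]}\to\F_p$ and a set $S\subseteq[n]$ put
$$\widehat f(S)=\sum_{B\supseteq S}f(B).$$
The family of all $B$ with $f(B)\ne0$ is denoted by $\supp(f)$.

Let $0\le t<k$. A nonzero function $f$ is a {\it null $t$-$(n,k)$ design} if
$\supp(f)$ consists of $k$-sets, called {\it blocks}, and $\widehat f(S)=0$
for every $t$-set $S$. The {\it inclusion matrix} $W_{t,n,k}$ has rows indexed
by the $t$-sets $S$ and columns indexed by the $k$-sets $B$, with entry $1$ if
$S\subseteq B$ and $0$ otherwise. Thus null designs are the nonzero words of
the code with parity check matrix $W_{t,n,k}$. We write $d_p(t,n,k)$ for the
{\it minimum distance} of this code. For example, $d_2(t,n,k)$ is the least
size of a nonempty family of $k$-sets that covers every $t$-set an even number
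of times.

Over the reals the corresponding minimum is $2^{t+1}$ for all $n>k+t$, by
results of Frankl and Pach \cite{FP} and Hwang \cite{Hwang}. The proofs use
the fact that a real null $t$-design is also a null $i$-design for every
$i<t$. This fails modulo $p$, and much smaller designs appear. The dimension
of the code over $\F_p$ is given by the rank formula of Wilson \cite{Wilson},
but its minimum distance has been known only in special cases.

For $k=t+1$ the binary code has distance $t+2$. This was found in the study of
locally recoverable codes \cite{WZL} and, independently, by Potapov in the
study of unitrades, see \cite[Theorem 1]{MM}. Marin and Mogilnykh \cite{MM}
considered the problem of finding $d_2(t,n,k)$ in general. They solved it for
$t\le3$ and large $n$, using integer linear programming for $t=3$. For
arbitrary $t$ they gave the bounds $t+2\le d_2(t,n,k)\le2^{t+1}$ and some
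recursive inequalities, and showed that the upper bound is attained when $k-t$
is divisible by a large enough power of two. For the analogous problem on
subspaces see Krotov \cite{Krotov}.

Here we determine $d_p(t,n,k)$ for every prime $p$ and every $n>k+t$ in two
ranges. Theorem \ref{T:blocks} covers each $t$ with all but finitely many $k$.
Theorem \ref{T:strength} covers each difference $k-t$ with all but finitely
many $k$. In particular, for fixed $p$ we obtain the exact distance for almost
all pairs $(t,k)$. Between the two ranges we prove only bounds.

\section{Preliminaries}

Throughout the paper $r=k-t$.

\subsection{Order of a function and small null designs}

The {\it order} $\ord(g)$ of a function $g:2^{[n]}\to\F_p$ is the least size
of a set $S$ with $\widehat g(S)\ne0$. The zero function has infinite order.
For a point $x$ let $\chi_x(B)$ be $1$ if $x\in B$ and $0$ otherwise. Then
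\begin{equation}\label{E:shift}
\widehat{\chi_xg}(S)=\widehat g(S\cup\{x\}),
\end{equation}
so multiplication by $\chi_x$ or by $1-\chi_x$ lowers the order by at most
one. The next lemma is the bound of \cite{FP} in a form that is valid over any
field.

\begin{lemma}\label{L:FP}
If $g\not\equiv0$ and $\ord(g)\ge m$, then $|\supp(g)|\ge2^m$.
\end{lemma}
\begin{proof}
This is clear for $m\le0$. If $m\ge1$, then $\widehat g(\emptyset)=0$, so
$\supp(g)$ has two distinct members. Take a point $x$ that lies in exactly one
of them. The functions $\chi_xg$ and $(1-\chi_x)g$ are nonzero, have disjoint
supports and have order at least $m-1$. Apply induction on $m$.
\end{proof}

For $p=2$ we identify subsets of $[n]$ with vectors of $\F_2^n$, and families
of sets with their characteristic functions. An {\it $m$-flat} is an affine
subspace of dimension $m$. A family has order at least $m$ if and only if it
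is orthogonal to all polynomials of degree less than $m$, that is, belongs to
the Reed--Muller code $RM(n-m,n)$. We use the following classical facts on
the low weight words of this code.

\begin{theorem}[{\cite{BS}, \cite[Chapters 13 and 15]{MS}}]\label{T:RM}
Let $p=2$ and $1\le m\le n$. Every $m$-flat has order at least $m$. A nonempty
family of order at least $m$ is an $m$-flat or has at least $3\cdot2^{m-1}$
members.
\end{theorem}

We need three constructions. The first is the usual minimum trade
\cite{FP}, \cite{Hwang}. For $n>k+t$ take $t+1$ disjoint pairs $\{x_i,y_i\}$
and a set $C$ of $r-1$ further points. The blocks consist of $C$ and one point
from each pair. A block has value $1$ or $-1$ according to the parity of the
number of points $y_i$ in it. Every $t$-set misses some pair, so this is a
null $t$-$(n,k)$ design and
\begin{equation}\label{E:trade}
d_p(t,n,k)\le2^{t+1}.
\end{equation}

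For the second, let $f$ be a nonzero constant on all $k$-subsets of a
$(k+m)$-set and zero elsewhere. Then $f$ is a null $t$-$(n,k)$ design if and
only if $p$ divides $\binom{r+m}{m}$. We call such designs {\it complete}.
Let $q=q_p(r)$ be the least positive integer such that $p$ divides
$\binom{r+q}{q}$. If $p^a$ is the largest power of $p$ dividing $r$, then
Kummer's theorem gives
\begin{equation}\label{E:q}
q=p^{a+1}-(r\bmod p^{a+1}).
\end{equation}
In particular, $q=2^a$ for $p=2$.

The third construction is binary. For $j\le2$ it can be obtained by doubling
the designs with three and seven blocks from \cite{MM}.

\begin{proposition}\label{P:flat}
Let $1\le j\le t$ and $r+j=2^jl$ for an integer $l$. If $n\ge2k-l$, then
$d_2(t,n,k)\le2^{t+1}-2^{t-j}$.
\end{proposition}
\begin{proof}
Put $u=t-j$. As points take $l$ copies of each nonzero vector
$\alpha\in\F_2^{j+1}$ and all pairs $(i,\varepsilon)$ with $1\le i\le u$,
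$\varepsilon\in\F_2$. There are $(2^{j+1}-1)l+2u=2k-l$ of them. For
$z\in\F_2^{j+1}$ and $y\in\F_2^u$ let $B(z,y)$ consist of the copies of all
$\alpha$ with $\alpha\cdot z=1$ and the points $(i,y_i)$.

The map $(z,y)\mapsto B(z,y)$ is affine and injective. Its image is a
$(t+1)$-flat, so it covers every $t$-set an even number of times. The sets
$B(0,y)$ have size $u<t$ and cover no $t$-set. The other
$2^{t+1}-2^u$ sets have size $2^jl+u=k$ and form the required design.
\end{proof}

\subsection{Reduction lemma}

Let $f$ be a null $t$-$(n,k)$ design with $t\ge1$, and let $x,y$ be distinct
points. Define
\begin{align*}
f_x(C)&=f(C\cup\{x\})&&\text{if }x\notin C,\\
f_{x,y}(C)&=f(C\cup\{x\})-f(C\cup\{y\})&&\text{if }x,y\notin C,
\end{align*}
and let both functions be zero on all other sets. The first is the derived
design. The second is the difference used by Vorob'ev, Mogilnykh and
Valyuzhenich \cite{VMV} for real eigenfunctions of Johnson graphs, and the
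statement on $f_{x,y}$ below is a modular counterpart of their Lemma 1.

\begin{lemma}\label{L:red}
Each of $f_x$ and $f_{x,y}$ is either zero or a null $(t-1)$-$(n,k-1)$ design.
\end{lemma}
\begin{proof}
Let $|S|=t-1$. If $x\notin S$, then
$\widehat{f_x}(S)=\widehat f(S\cup\{x\})=0$. If $x,y\notin S$, then
$$\widehat{f_{x,y}}(S)=\widehat f(S\cup\{x\})-\widehat f(S\cup\{y\})=0,$$
because the blocks containing both $x$ and $y$ cancel in the difference. In
the remaining cases every summand is zero.
\end{proof}

\begin{corollary}\label{C:red}
Let $f$ be a null $t$-$(n,k)$ design with $d$ blocks, $t\ge1$. If $f$ is not
complete, then there is a null $(t-1)$-$(n,k-1)$ design with at most $2d/3$
blocks.
\end{corollary}
\begin{proof}
Let $Y$ be the union of the blocks. If some $x\in Y$ lies in at most $2d/3$
blocks, take $f_x$. Otherwise each point of $Y$ is missed by fewer than $d/3$
blocks. Then for distinct $x,y\in Y$ fewer than $2d/3$ blocks contain exactly
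one of $x$ and $y$, so $|\supp(f_{x,y})|<2d/3$. One of these functions is
nonzero. Indeed, otherwise $f$ is invariant under all transpositions of $Y$,
and hence complete.
\end{proof}

\subsection{Strong points}

Let $f$ be a null $t$-$(n,k)$ design with $t\ge1$, and put $D=\supp(f)$,
$d=|D|$. Call a point $x$ {\it strong} if $\widehat f(S)=0$ for every set $S$
with $x\in S$ and $|S|\le t$. The other points are {\it weak}. Let $V$ be the
space of functions on $D$ spanned by the restrictions of $\chi_x$ for strong
$x$. By (\ref{E:shift}),
\begin{equation}\label{E:V}
\ord(\lambda f)\ge t\quad\text{for all }\lambda\in V.
\end{equation}

The following bound is of the same kind as the multiple intersection versions
of the Oddtown theorem \cite{SV}.

\begin{lemma}\label{L:weak}
There are at most $(t-1)d$ weak points.
\end{lemma}
\begin{proof}
For $H\subseteq[n]$ let $\rho(H)$ be the dimension of the span of the
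restrictions of $\chi_x$, $x\in H$, to $D$. Start with $H=[n]$. As long as
possible, delete from $H$ at most $t-1$ points so that $\rho(H)$ decreases.
Since $\rho([n])\le d$, at most $(t-1)d$ points are deleted in total.

Let $x$ belong to the final set $H$. We show that $\widehat f(S)=0$ for
$x\in S$, $|S|\le t$, by downward induction on $|S|$. For $|S|=t$ this holds
by definition. If $|S|<t$, then $\rho(H\setminus S)=\rho(H)$, so
$\chi_x=\sum_{y\in H\setminus S}c_y\chi_y$ on $D$ for some $c_y\in\F_p$. Hence
$$\widehat f(S)=\widehat{\chi_xf}(S)
=\sum_{y\in H\setminus S}c_y\widehat f(S\cup\{y\})=0.$$
So all points of $H$ are strong.
\end{proof}

\begin{lemma}\label{L:dim}
If $d<2^{t+1}$ and every block contains a strong point, then $\dim V\ge2$.
\end{lemma}
\begin{proof}
No block is a common zero of $V$. If $\dim V=1$, then $V$ is spanned by some
$\chi_x$, which must equal $1$ on $D$. By (\ref{E:V}) we get $\ord(f)\ge t$.
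Since $\widehat f$ also vanishes on $t$-sets, $\ord(f)\ge t+1$. This
contradicts Lemma \ref{L:FP}.
\end{proof}

The next two lemmas treat odd and even characteristic separately.

\begin{lemma}\label{L:odd}
If $p$ is odd and $k>2(t-1)d$, then $d\ge2^{t+1}$.
\end{lemma}
\begin{proof}
Suppose that $d<2^{t+1}$. By Lemma \ref{L:weak} every block has more than
$k/2$ strong points. Call the family of blocks containing a point its
{\it pattern}. Let $P_1,\ldots,P_h$ be the distinct nonempty patterns of
strong points, in any order. By Lemma \ref{L:dim}, $h\ge2$. Put
$D_i=D\setminus(P_1\cup\ldots\cup P_i)$. We prove for $i=0,\ldots,h-1$ that
\begin{itemize}
\item[(a)] $|D_i|<2^{t+1-i}$;
\item[(b)] the families $P_m\cap D_i$, $m>i$, are nonempty and pairwise
distinct.
\end{itemize}
Both statements hold for $i=0$. Assume them for some $i\le h-2$.

The restriction of $f$ to $D_i$ is the product of $f$ and $i$ factors of the
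form $1-\chi_x$. So by (\ref{E:V}) and Lemma \ref{L:FP}, a function from $V$
that does not vanish identically on $D_i$ has at least $2^{t-i}$ nonzeros
there. Together with (a) this gives:
\begin{itemize}
\item[($*$)] if two functions from $V$ have disjoint supports in $D_i$, then
one of them is zero on $D_i$.
\end{itemize}
It also shows that $P=P_{i+1}\cap D_i$ has at least $2^{t-i}$ members, which
proves (a) for $i+1$.

Suppose that (b) fails for $i+1$. Then there are distinct families $Q,R$ among
$\emptyset$ and $P_m\cap D_i$, $m>i+1$, such that
$Q\mathbin{\triangle}R\subseteq P$. By (b) for $i$, both differ from $P$. The
characteristic functions $1_P,1_Q,1_R$ are restrictions of functions from $V$
to $D_i$. The function $1_Q-1_R$ is nonzero and has support
$Q\mathbin{\triangle}R$, on which $1_Q+1_R-1_P$ vanishes. By ($*$) we have
$1_Q+1_R=1_P$. As $p$ is odd, $P$ is the disjoint union of $Q$ and $R$. By
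($*$) again, one of $Q,R$ is empty. So the other equals $P$, a contradiction.
This completes the induction.

By (b) for $i=h-1$, some block lies in $P_h$ and in no other $P_m$. All its
strong points have pattern $P_h$. The order of the patterns was arbitrary, so
each $P_m$ is the pattern of more than $k/2$ points. By ($*$) for $i=0$, some
block lies in both $P_1$ and $P_2$. This block has more than $k$ points, which
is impossible.
\end{proof}

\begin{lemma}\label{L:even}
Let $p=2$, $k>(t-1)d$ and $d<2^{t+1}$. Then $D=A\setminus A_0$, where $A$ is a
$(t+1)$-flat and $A_0\subset A$ is a $u$-flat with $0\le u\le t-1$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:weak} every block contains a strong point, and by Lemma
\ref{L:dim} we have $s=\dim V\ge2$. Choose $s$ strong points whose functions
form a basis of $V$, and let $\pi:\F_2^n\to\F_2^s$ be the projection on these
coordinates. Then $\pi(B)\ne0$ for every block $B$. For nonzero
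$\alpha,z\in\F_2^s$ put
$$D_\alpha=\{B\in D:\alpha\cdot\pi(B)=1\},\qquad F_z=\{B\in D:\pi(B)=z\}.$$

We first show that every $D_\alpha$ is a $t$-flat. It is nonempty and has
order at least $t$ by (\ref{E:V}), so $|D_\alpha|\ge2^t$. Each block lies in
exactly $2^{s-1}$ of these families. Hence
$$\sum_{\alpha\ne0}(|D_\alpha|-2^t)=2^{s-1}d-(2^s-1)2^t<2^t.$$
By Theorem \ref{T:RM} a nonzero summand is at least $2^{t-1}$. So there is
$\beta\ne0$ such that $|D_\beta|=2^t+e$ with $0\le e<2^t$, and all other
$D_\alpha$ are $t$-flats. For $z\ne0$ the orthogonality of characters gives
\begin{equation}\label{E:fibre}
2^{s-1}|F_z|=-\sum_{\alpha\ne0}(-1)^{\alpha\cdot z}|D_\alpha|
=2^t-(-1)^{\beta\cdot z}e>0.
\end{equation}
Take $\alpha\notin\{0,\beta\}$ and $z,z'$ such that
$\alpha\cdot z=\alpha\cdot z'=1$ and $\beta\cdot z\ne\beta\cdot z'$. Then
$F_z$ and $F_{z'}$ are nonempty fibres of $\pi$ on the flat $D_\alpha$, so
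they have equal sizes. By (\ref{E:fibre}), $e=0$. Thus $D_\beta$ is also a
$t$-flat, and every $F_z$ is a flat of dimension $u=t+1-s$, where
$0\le u\le t-1$.

Any two of the flats $F_z$ are fibres of $\pi$ on a common $D_\alpha$. So all
of them are cosets of one subspace $U$, on which $\pi$ vanishes. Regard them
as elements of $\F_2^n/U$. If $z_1,\ldots,z_4$ are distinct nonzero vectors
with zero sum, then $z_1,z_2,z_3$ are linearly independent, and some $\alpha$
has product $1$ with all four. Since $D_\alpha$ is a flat,
\begin{equation}\label{E:four}
F_{z_1}+F_{z_2}+F_{z_3}+F_{z_4}=0.
\end{equation}

Call a triple $\{z,z',z+z'\}$ of nonzero vectors a line. By (\ref{E:four}),
the sum $F_z+F_{z'}+F_{z+z'}$ is the same for two intersecting lines. Any two
disjoint lines meet a third one, so this sum does not depend on the line.
Denote it by $F_0$. Then $z\mapsto F_z$ is an affine map from $\F_2^s$ to
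$\F_2^n/U$, and $\pi$ takes the value $z$ on $F_z$ for all $z$, including
$z=0$. Hence the union $A$ of all $F_z$ is a flat of dimension $s+u=t+1$. It
remains to put $A_0=F_0$.
\end{proof}

\section{Main results}

\begin{theorem}\label{T:blocks}
Let $1\le t<k$, $r=k-t$ and $n>k+t$.

1. If $p$ is odd and $k\ge(t-1)2^{t+2}$, then $d_p(t,n,k)=2^{t+1}$.

2. Let $k\ge(t-1)2^{t+1}$, and let $j$ be the least integer in
$\{1,\ldots,t\}$ such that $2^j$ divides $r+j$, if there is one. Then
$$d_2(t,n,k)=\begin{cases}
2^{t+1}-2^{t-j},&\text{if $j$ exists and }n\ge2k-(r+j)/2^j,\\
2^{t+1},&\text{otherwise.}
\end{cases}$$
\end{theorem}
\begin{proof}
The upper bounds are (\ref{E:trade}) and Proposition \ref{P:flat}. Let $D$ be
the family of blocks of a null $t$-$(n,k)$ design with $d<2^{t+1}$ blocks.
Under the hypothesis of the first statement we have $k>2(t-1)d$, which
contradicts Lemma \ref{L:odd}. This proves the first statement.

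In the second statement we have $k>(t-1)d$. So $D=A\setminus A_0$ as in Lemma
\ref{L:even}. Put $s=t+1-u$, and let $U$ be the subspace of which $A_0$ is a
coset. Since $d=2^{t+1}-2^u$, it is enough to show that $j$ exists,
$u\le t-j$ and $n\ge2k-(r+j)/2^j$. We do this in four steps.

\begin{enumerate}
\item {\it The members of $A_0$ have size at most $t-1$.} Both $A$ and $D$
cover every $t$-set an even number of times, hence so does $A_0$. Let $C$ be a
member of $A_0$ of largest size. The system of affine equations
$\chi_x(B)=1$, $x\in C$, has only one solution $B$ in $A_0$, namely $C$. As
$A_0$ has dimension $u$, some $u$ of these equations already have only this
solution. If $|C|\ge t$, extend the corresponding $u$ points to a $t$-subset
of $C$. It lies in exactly one member of $A_0$, a contradiction.

\item {\it The number $v$ of points $x$ with $\chi_x$ nonconstant on $A_0$ is
at least $2u$.} Fix a block $B$. The coset $B+U$ lies in $D$, so
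$$\sum_{x\in[n]}(-1)^{\chi_x(B)}(-1)^{\chi_x(w)}=n-2k
\quad\text{for all }w\in U.$$
Each summand is a character of $U$ up to sign, and exactly $v$ of these
characters are nontrivial. Distinct characters are linearly independent, so
each nontrivial one occurs an even number of times. The coordinates separate
the vectors of $U$, so at least $u$ distinct nontrivial characters occur.

\item {\it Divisibility.} Let $b$ be the average size of a member of $A_0$.
Let $c$ be the number of points with $\chi_x=1$ on $A$. For
$\varepsilon\in\{0,1\}$ let $a_\varepsilon$ be the number of points such that
$\chi_x$ is nonconstant on $A$ and equals $\varepsilon$ on $A_0$. A
nonconstant affine function on a flat equals $1$ on half of it. Averaging the
size over $A_0$ and over $A$, we get
$$b=c+a_1+\frac v2,\qquad(1-2^{-s})k+2^{-s}b=c+\frac{a_0+a_1+v}2.$$
It follows that $(2^s-1)(2k-2b)=2^s(a_0-a_1)$. Since $2b$ is an integer and
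$b<k$, there is a positive integer $l$ with
$$k-b=2^{s-1}l,\qquad a_0-a_1=(2^s-1)l.$$
In particular, $b$ is an integer. By steps 1 and 2, $u\le b\le t-1$. So
$i=t-b$ satisfies $1\le i\le s-1\le t$, and $2^i$ divides $r+i=k-b$. Therefore
$j$ exists, $j\le i$ and $u\le t-i\le t-j$.

\item {\it The number of points.} We have
\begin{align*}
n&\ge c+a_0+a_1+v=b+a_1+\frac v2+(2^s-1)l\\
&\ge b+u+2(k-b)-l=2k-l-(s-1-i).
\end{align*}
The sequence $(r+m)/2^m$, $m\ge1$, is decreasing. Hence
$$l+(s-1-i)\le2^{s-1-i}l=\frac{r+i}{2^i}\le\frac{r+j}{2^j},$$
and $n\ge2k-(r+j)/2^j$.\qedhere
\end{enumerate}
\end{proof}

For example, let $k\ge96$ and $n\ge2k$. Then $d_2(4,n,k)$ is $24$ for odd $k$,
$28$ for $k\equiv2\pmod4$, $31$ for $k\equiv0\pmod{16}$, and $32$ otherwise.

The condition on $n$ is needed already for $j=1$, although in \cite{MM} the
values $3$ (for $t=1$) and $6$ (for $t=2$) are stated for all $n>k+t$. For
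instance, three $k$-sets that cover every point an even number of times have
a union of size $3k/2$.

We now turn to the case where $t$ is large. Recall that $q=q_p(k-t)$ is given
by (\ref{E:q}).

\begin{theorem}\label{T:strength}
Let $1\le t<k$ and $n\ge k+q$. Then
$$\min\left\{\binom{k+q}{q},\,2\left(\frac32\right)^t\right\}
\le d_p(t,n,k)\le\binom{k+q}{q}.$$
If $\binom{k+q}{q}<2(3/2)^t$, then $d_p(t,n,k)=\binom{k+q}{q}$, and this value
is attained exactly by the complete designs on $k+q$ points.
\end{theorem}
\begin{proof}
A complete design on $k+q$ points gives the upper bound. Let $f$ be a null
$t$-$(n,k)$ design with $d$ blocks. Apply Corollary \ref{C:red} repeatedly,
until the current design is complete or $t$ steps have been made. If the
process stops after $i$ steps, we have a null $(t-i)$-$(n,k-i)$ design with at
most $(2/3)^id$ blocks. Note that $r$ and $q$ do not change in the process.

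If $i=t$, then $d\ge2(3/2)^t$, because a null $0$-design has at least two
blocks. If $i<t$, the last design is complete, so $d\ge N_i$, where
$$N_i=\left(\frac32\right)^i\binom{k-i+q}{q},\qquad0\le i\le t.$$
The ratio
$$\frac{N_{i+1}}{N_i}=\frac32\cdot\frac{k-i}{k-i+q}$$
is strictly decreasing in $i$. Hence $N_i>\min\{N_0,N_t\}$ for $0<i<t$. Since
$N_0=\binom{k+q}{q}$ and $N_t\ge2(3/2)^t$, the lower bound follows.

If $d=N_0<2(3/2)^t$, these inequalities force $i=0$. So $f$ is complete, and
the number of its blocks shows that it has $k+q$ points.
\end{proof}

For fixed $p$ and $k-t$ the inequality $\binom{k+q}{q}<2(3/2)^t$ holds for all
large $t$. It implies $q\le t$, since $\binom{k+q}{q}\ge2^{\min\{k,q\}}$. So
in this range Theorem \ref{T:strength} applies to every $n>k+t$.

\begin{corollary}
Fix $p$. For all but $O(K\log^2K)$ of the pairs $(t,k)$ with $1\le t<k\le K$
we have $d_p(t,n,k)=\binom{k+q}{q}$ for every $n>k+t$.
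\end{corollary}
\begin{proof}
We have $\binom{k+q}{q}\le(K+1)^q$. So by Theorem \ref{T:strength} an
exceptional pair satisfies $q>Q_t$, where $Q_t=t\ln(3/2)/\ln(K+1)$. By
(\ref{E:q}), $r$ is then divisible by the least power of $p$ that exceeds
$Q_t/p$. For a given $t$ there are at most $pK/Q_t$ such values of $r$. Now
sum over $t\le K$.
\end{proof}

The threshold on $k$ in Theorem \ref{T:blocks} has to be exponential in $t$.
Indeed, if $p$ divides $k-t+1$ and $k+1<3\cdot2^{t-1}$, then the complete
design with $k+1$ blocks is smaller than every value in that theorem. We have
not determined the distance when $k$ is below the threshold and
$\binom{k+q}{q}>2(3/2)^t$. In this range, for $n>k+t$, our arguments give only
$2(3/2)^t\le d_p(t,n,k)\le2^{t+1}$. We do not know whether one of the three
constructions of Section 2.1 is always optimal.

\end{document}
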